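# Phase separation at half-filling in a Fermi–Hubbard model describing altermagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled Hubbard model of Das et al. in unrestricted Hartree–Fock theory at weak coupling. We prove that, in a window below a tricritical temperature, it separates into a normal metal and an altermagnet. The density jumps across half-filling, and no periodic state of any period or spin structure minimizes the free energy. At zero temperature, we prove that the ground states consist of normal and altermagnetic domains, and we find the extent of this mixed phase and the volume fractions explicitly.

*Introduction.*— Das, Leeb, Knolle and Knap (DLKK) recently proposed a Hubbard model with staggered diagonal hopping as a cold atom realization of altermagnetism [1]. Langmann and Lenells [2,3] compared its normal metal (NM), altermagnetic (AM) and ferromagnetic Hartree–Fock (HF) solutions at equal chemical potential. They found numerically that half-filling often falls in a mixed phase, where a mixture of two of these solutions has lower free energy than any single one. As they point out, this does not establish phase separation, because a state outside the ansatz could do better still.

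This possibility is real. Incommensurate order pre-empts the coexistence of paramagnet and antiferromagnet in models with imperfect nesting [4], and numerical HF studies find spirals and stripes in large parameter regions [5,6]. Mixed phases at half-filling also appear in dynamical mean-field theory [7], and logarithmic expansions for the half-filled $t$–$t'$ model are developed in [8]. On the rigorous side, Bach, Lieb and Solovej solved unrestricted HF theory at half-filling for bipartite hopping, where there is no mixed phase [9]. Charlier, Langmann and Lenells proved that mixed phases exist in the doped Hubbard model at zero temperature, within the three-state ansatz [10].

In this paper, we remove the ansatz. Our main result is that *the half-filled DLKK model phase separates in unrestricted HF theory at every sufficiently weak coupling*, for suitable diagonal hopping and temperature (Theorem 1). We also determine the mixed phase at zero temperature to leading order (Theorem 2). To our knowledge, these are the first proofs of a mixed phase at half-filling in this model. The proofs are in the appendices.

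*DLKK model.*— Let $\tau_i=(-1)^{i_1+i_2}$ for $i\in\mathbb Z^2$. The hopping amplitude is $-t$ between nearest neighbors and $-t'(1\pm\delta\tau_i)$ between $i$ and $i+(1,\pm1)$. The on-site repulsion is $U>0$. We set $t=1$, take $t'>0$, and fix any $0\le\delta<1$.

Let $K$ be the hopping matrix minus $4t'$. With $u,v=(k_1\pm k_2)/2$, $X=\cos u$, $Y=\cos v$, and Pauli matrices $\tau^x,\tau^z$ acting on the sublattice index,
$$K(k)=-4XY\tau^x-4t'(X^2+Y^2)-4t'\delta(X^2-Y^2)\tau^z. \tag{1}$$
Our energy scale is the gap $\Delta_0$ at $t'=0$, defined by $1/U=\int_k\frac12(16X^2Y^2+\Delta_0^2)^{-1/2}$, where $\int_k$ is the Brillouin zone average. With $\gamma_E$ Euler's constant, we put
$$\ell=\ln\frac1{\Delta_0},\qquad N=\frac{\ell}{2\pi^2},\qquad T_0=\frac{e^{\gamma_E}\Delta_0}{\pi},\qquad t'_c=\frac{\ell\,\Delta_0}{8\sqrt{2(1-\delta^2)}} .$$
As $U\to0$, one has $\ell\sim2\pi/\sqrt U$.

*Hartree–Fock theory.*— A state is an operator $0\le\gamma\le1$ on $\ell^2(\mathbb Z^2;\mathbb C^2)$ with an arbitrary even period $L$ in both directions. (Pairing need not be included for $U>0$ [9].) We write $\langle\cdot\rangle$ for site averages, $\operatorname{tr}$ for the trace per site, and
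$$\gamma_{ii}=\tfrac12(n_i+m_i\cdot\sigma),\qquad B_i=-\tfrac U2\tau_im_i .$$
The free energy is
$$F(\gamma)=\operatorname{tr}K\gamma+\tfrac U4\langle n^2-|m|^2\rangle+T\operatorname{tr}[\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)],$$
and $\mathcal F(\rho)$ is its infimum over all states, of all periods, with $\langle n\rangle=\rho$. At fixed $L$, minimizers exist by weak compactness. They solve the HF equations
$$\gamma=f_T(K-\mu+V),\qquad V_i=\tfrac U2(n_i-1)+\tau_iB_i\cdot\sigma, \tag{2}$$
where $f_T$ is the Fermi function. At $T=0$ the occupation at zero energy is arbitrary.

Let $p(V)=T\operatorname{tr}\ln(1+e^{-(K-\mu+V)/T})$. Completing squares and using the Gibbs variational principle gives, for any state, any constant $\bar\rho$ and any real periodic $\phi_i$,
$$F(\gamma)-\Big(\mu+\frac{U\bar\rho}2\Big)\langle n\rangle\ge\frac{\langle|B|^2-\phi^2\rangle}U-p(\phi+\tau B\cdot\sigma)-\bar\rho\langle\phi\rangle-\frac{U\bar\rho^2}4+\frac U4\Big\langle\Big(n-\bar\rho-\frac{2\phi}U\Big)^2\Big\rangle. \tag{3}$$
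We call a field $\phi+\tau B\cdot\sigma$ *homogeneous* if $\phi$ and $B$ are constant.

Two states can be mixed as in [2]: cut the period cell into two strips, and take the direct sum of the two states compressed to one strip each. By concavity of the entropy, the free energy is at most the weighted average, up to an error that vanishes as $L\to\infty$.

*Mixed phase.*— Define
$$J(s,\nu)=2\pi\!\!\sum_{\omega=\pi,3\pi,\dots}\!\!\operatorname{Re}\Big[\frac1{\sqrt{(\omega+i\nu)^2+s}}-\frac1\omega\Big],\qquad w(s,\nu)=\int_0^s\Big[\ln\frac T{T_0}-J(s',\nu)\Big]ds'.$$
The function $w$ is the free energy of a BCS superconductor in a Zeeman field [11]. Its tricritical point is given by $\partial_sJ(0,\nu_*)=0$ and $T_*=T_0e^{J(0,\nu_*)}$. The known values $\nu_*\approx1.91$ and $T_*\approx0.56\,T_0$ are not needed below.

For $T$ slightly below $T_*$, there is a unique $\nu_c$ near $\nu_*$ such that $w(\cdot,\nu_c)$ has two minima of equal height, at $0$ and at a small $s_*>0$ (Appendix E). The numbers
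$$\lambda_+=\frac{\sqrt2\,\nu_cT}{\Delta_0},\qquad\lambda_-=\lambda_+-\frac{T\,\partial_\nu w(s_*,\nu_c)}{\sqrt2\,\Delta_0}$$
depend only on $T/T_*$ and satisfy $0<\lambda_-<\lambda_+$.

**Theorem 1.** *There is $\theta_0<1$ with the following property. Fix $\theta\in(\theta_0,1)$ and $\lambda\in(\lambda_-,\lambda_+)$, and let $T=\theta T_*$ and $t'=\lambda t'_c$. For all sufficiently small $U$, there are an NM solution with density $\rho_{\rm N}<1$ and an AM solution with density $\rho_{\rm A}>1$ and $|B|=\Delta_*>0$. They have the same chemical potential $\mu_c$ and grand potential $\Omega$. There is $c>0$, independent of the period, such that every state satisfies*
$$F(\gamma)-\mu_c\langle n\rangle-\Omega\ge c\langle g\rangle, \tag{4}$$
$$g_i=\big[|B_i|^2+(n_i-\rho_{\rm N})^2\big]\big[(|B_i|^2-\Delta_*^2)^2+(n_i-\rho_{\rm A})^2\big]+\sum_{a=1,2}|B_{i+e_a}-B_i|^2 .$$

Together with the mixing construction, (4) has three consequences.

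(i) $\mathcal F(\rho)=\Omega+\mu_c\rho$ exactly on $[\rho_{\rm N},\rho_{\rm A}]$, and this interval contains half-filling in its interior.

(ii) No periodic state attains $\mathcal F(1)$, since $g\equiv0$ forces the density to be $\rho_{\rm N}$ or $\rho_{\rm A}$.

(iii) Along any half-filled minimizing sequence, $\langle g\rangle\to0$. Hence almost all sites become NM or AM sites, and the density of interfaces tends to zero. The AM fraction tends to $(1-\rho_{\rm N})/(\rho_{\rm A}-\rho_{\rm N})$.

The mechanism is as follows. The neighborhoods of the van Hove points carry the large density of states $N$ and produce the local free energy $w$. The rest of the Fermi surface acts as an electron reservoir, so at half-filling these neighborhoods are hole-doped. For this sign of the doping, the diagonal hopping makes every spatial modulation cost energy (Lemma 5), and this excludes incommensurate states. As in the derivation of Ginzburg–Landau theory from BCS theory [12], we expand resolvents and estimate them in trace norms. Here the errors must vanish exactly on both coexisting phases.

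*Further results.*— Let $\Lambda=\ell^{4/5}$ and $R=\Delta_0^{-1}e^{-2\Lambda}$.

**Theorem 2.** *Let $T=0$ and $t'=\lambda t'_c$ with $\lambda>0$ fixed. Let $\gamma$ minimize $F$ among half-filled states of period $L$. As $L\to\infty$ and then $U\to0$, the distribution of $|B_i|/\Delta_0$ over the sites converges weakly to the measure with mass $\min(\lambda,1)$ at $0$ and the remaining mass at $1$. Moreover, for every $L$,*
$$|B_i-B_j|\le C\ell^{-2/5}\Delta_0\quad\text{whenever }|i-j|\le R .$$

Thus, for $0<\lambda<1$, a fraction $t'/t'_c$ of the system is normal and the rest carries the full gap $\Delta_0$. The domains are exponentially large in $U^{-1/2}$. This excludes all states with constant $|m_i|$, and all states with period at most $R$. To leading order, the mixed phase fills the whole magnetic interval $0<t'<t'_c$.

*Conclusions.*— We showed that a half-filled NM–AM mixed phase of the kind found in [2] survives the comparison with all HF states. Near the tricritical point it is true phase separation. Since $\delta=0$ is allowed, the same holds for the $t$–$t'$ Hubbard model.

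Our results concern HF theory at weak coupling, where $t'$ and $T$ are exponentially small. They do not cover the parameter values plotted in [2]. At $T=0$, we have not determined whether the domains are macroscopic.

---

*Appendix A: Free propagator.*— We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on $\delta$ and on the assumed bounds for $T/\Delta_0$, $\mu/\Delta_0$ and $t'/(\ell\Delta_0)$, but not on $U$ or $L$. Throughout, $t'\lesssim\ell\Delta_0$ and $|\mu|\lesssim U$. Sums over $\omega$ run over Matsubara frequencies. We state estimates for $\omega>0$; the others follow by taking adjoints.

Let $G=(i\omega+\mu-K)^{-1}$. Let $G'$ be $G$ at $t'=0$, and $G^0$ be $G$ at $t'=\mu=0$. We write $\|G\|_2$ for the $L^2$ norm of the symbol. Put $r=\max(|X|,|Y|)$, and call a set $\{y\le r<2y\}$ a *shell*.

**Lemma 1.** *If $\Delta_0+|\mu|\lesssim\omega$, each shell contributes $\lesssim1/\omega$ to $\|G\|_2^2$, and*
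$$\|G\|_2^2\lesssim\frac\ell\omega,\qquad\|\nabla G\|_2^2\lesssim\frac1{\omega^3},\qquad\|G-G'\|_2^2\lesssim\frac1\omega\ln\Big(1+\frac{t'^2}{\omega^2}\Big), \tag{A1}$$
$$\sum_x\min\Big(1,\frac{|x|^2}{R^2}\Big)\|G(i,i+x)\|^2\lesssim\min\Big(\frac\Lambda\omega,\frac1{R^2\omega^3}\Big). \tag{A2}$$
*The same holds if a homogeneous field of size $\lesssim\omega$ is added to $K$.*

*Proof.* By symmetry, consider $|X|\le|Y|$. Put
$$\xi=-4XY,\quad z=i\omega+\mu+4t'Y^2,\quad e=4\delta t'Y^2,\quad\zeta=\sqrt{z-e}\,\sqrt{z+e}.$$
Then $\operatorname{Im}\zeta\ge\omega$. Since $\delta<1$, also $|\zeta|\asymp|z|\asymp\omega+t'Y^2$. Hence $\tilde G=(z-\xi\tau^x-e\tau^z)^{-1}$ satisfies
$$\|\tilde G\|\lesssim|\xi-\zeta|^{-1}+|\xi+\zeta|^{-1}. \tag{A3}$$
The omitted terms in (1) have norm $\lesssim t'|\xi|$, and $t'|\xi|\,\|\tilde G\|\lesssim t'(1+t'/\omega)\ll1$. So $G$ also obeys (A3).

The measure is $d\xi\,dY/|Y|$ times a Jacobian whose singularities at $|X|=1$ and $|Y|=1$ are integrable. This gives the shell bound. The region $r\le\sqrt\omega$ also contributes $\lesssim1/\omega$, because $\|G\|\le1/\omega$. Now (A1) follows by summing over shells, using $\|\nabla K\|\lesssim r$ and
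$$\|G-G'\|\lesssim\min(1,t'r^2/\omega)(\|G\|+\|G'\|).$$

For (A2), split $G$ with a Lipschitz cutoff at $r\asymp y=e^{-3\Lambda}$. The outer part has squared norm $\lesssim\Lambda/\omega$. The gradient of the inner part has squared norm $\lesssim y^2/\omega^3+\ell/(y^2\omega)\lesssim R^2/\omega$. The second bound in (A2) follows from (A1). The last claim follows from the resolvent identity. ∎

For $T\gtrsim\Delta_0+|\mu|$, summing (A1) gives
$$T\sum_\omega\|G\|_2\|G-G'\|_2\lesssim\ell^{1/2}(\ln\ell)^{3/2}\lesssim\ell^{0.55},\qquad T\sum_\omega\|G\|_2\|G-G^0\|_2\lesssim\ell. \tag{A4}$$
At $t'=0$, the density of states is $(2\pi^2)^{-1}\ln(1/|\varepsilon|)+O(1)$ near $\varepsilon=0$.

Let $\rho_0(\mu)$ be the density of free fermions. At $T=0$, $\rho_0-1$ is the signed measure of the set where $\mu$ lies above or below both eigenvalues of (1). The region $r<1/\ell$ contributes $2N\mu+o(\ell\Delta_0)$. For $r\ge1/\ell$ and fixed $Y$, the set is a $\xi$-interval of signed length $8t'Y^2\sqrt{1-\delta^2}+O(|\mu|+\Delta_0)$. Integrate over $Y$, add the sector $|Y|\le|X|$, and for $T>0$ average over $\mu$ with weight $-f_T'$. For $|\mu|,T\lesssim\Delta_0$, this gives
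$$\rho_0(\mu)=1+d+2N\mu+o(\ell\Delta_0),\qquad d=\frac{8t'\sqrt{1-\delta^2}}{\pi^2}=\sqrt2\,N\Delta_0\frac{t'}{t'_c}. \tag{A5}$$
The set lies in $\{|\xi|\lesssim|\mu|+t'r^2\}$, so also $|\rho_0-1|\lesssim\ell T$ whenever $T\gtrsim\Delta_0+|\mu|$.

Finally, define $\Gamma_T(x)=T\sum_\omega|G^0(0,x)|^2$ and $\chi_0(T)=\sum_x\Gamma_T(x)$. The function $\chi_0$ is decreasing, and
$$\chi_0(T)=1/U-N\ln(T/T_0)+O(1)\qquad(T\asymp\Delta_0). \tag{A6}$$

**Lemma 2.** *Let $T\asymp\Delta_0$, and let $\Gamma^\pm$ be $\Gamma=\Gamma_T$ restricted to $|x_1\pm x_2|\ge e^\Lambda R$. Then, for $|j|\lesssim R$,*
$$\sum_x\Gamma^\pm\gtrsim\Lambda^2,\qquad\|\Gamma^\pm(\cdot+j(1,\pm1))-\Gamma^\pm\|_1\lesssim\ell^2e^{-\Lambda},$$
$$\sum_x\Gamma\min(1,|x|^2/R^2)\lesssim\Lambda^2,\qquad\Big|\sum_x\tau_x\Gamma\Big|\lesssim\ell .$$

*Proof.* The third bound follows from (A2). The sum in the fourth is the average of $-f_T'$ over the $t'=0$ band, which is $O(\ell)$.

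For the first two, put $m=x_1+x_2$, $n=x_1-x_2$ and $\sinh a=\omega/(4|Y|)$. Integrating over $u$ by residues shows that $G^0(0,x)$ is the $n$th Fourier coefficient in $v$ of
$$-i(\pm i)^{|m|}e^{-a|m|}(\omega^2+16Y^2)^{-1/2},$$
where the sign depends only on the sign of $Y$. Thus
$$\mathsf g(m):=\sum_n|G^0|^2=\int\frac{dv}{2\pi}\frac{e^{-2a|m|}}{\omega^2+16Y^2}.$$
With $M=e^\Lambda R$ and $\omega\le1/(2M)$, the range $|Y|\ge M\omega$ gives $\sum_{|m|\ge M}\mathsf g(m)\gtrsim\omega^{-1}\ln(1/M\omega)$. Summing over $\omega$ gives the first bound.

Increasing $|m|$ by $2j$ multiplies the function above by $(-1)^je^{-2aj}$. We have $(1-e^{-2aj})^2e^{-2a|m|}\lesssim(j/m)^2e^{-a|m|}$. By Plancherel and Cauchy–Schwarz, $|G^0|^2$ therefore changes by $\lesssim|j/m|\,\mathsf g(m/2)$ in $\ell^1(n)$. Since $\mathsf g$ is monotone in $|m|$, the terms at the cutoff contribute $\lesssim(|j|/M)\sum_m\mathsf g(m)$. The total is $\lesssim\chi_0|j|/M$. ∎

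*Appendix B: Bounds on Hartree–Fock solutions.*— We write $G_V=(i\omega+\mu-K-V)^{-1}$.

**Lemma 3.** *Let $0\le T\lesssim\Delta_0$. Suppose that $\gamma$ solves (2), with an additional on-site field of size at most $\Delta_0^2$ allowed in $V$. Assume $|\mu|\lesssim\Delta_0$ or $\langle n\rangle=1$. Then, writing $V=\phi+\tau B\cdot\sigma$,*
$$\|B\|_\infty\lesssim\Delta_0,\qquad|\phi_i|+|B_i-B_j|\lesssim\ell^{-2/5}\Delta_0\quad(|i-j|\le R). \tag{B1}$$

*Proof.* Let $T_1=\max(\|V\|,\Delta_0)$. If $\langle n\rangle=1$, monotonicity of the density in $V$ and (A5) give $|\mu|\lesssim T_1$. Since $|f_T(E)-f_{T_1}(E)|\lesssim T_1^2/(E^2+T_1^2)$, replacing $T$ by $T_1$ changes $\gamma_{ii}$ by $O(\ell T_1)$, by (A1).

Insert
$$G_V=G+GVG+GVG_VVG \tag{B2}$$
into $f_{T_1}=\frac12+T_1\sum_\omega G_V$. The first and third terms contribute $O(\ell T_1)$ to $\gamma_{ii}-\frac12$. By (A4), we may replace $G$ by $G^0$ in the second term with the same error. Particle-hole symmetry gives $G^0(i,j)G^0(j,i)=-\tau_i\tau_j|G^0(i,j)|^2$. With $\Gamma=\Gamma_{T_1}$, we obtain
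$$\gamma_{ii}=\tfrac12-\sum_j\tau_i\tau_j\Gamma(i-j)V_j+O(\ell T_1). \tag{B3}$$

By (2), $\|V_i\|\le U\|\gamma_{ii}-\frac12\|+\Delta_0^2$. Hence $\|V\|\le U\chi_0(T_1)\|V\|+CU\ell T_1$. If $\|V\|\ge M\Delta_0$ with $M$ a large constant, this contradicts (A6). Thus $T_1\asymp\Delta_0$ and $U\chi_0(T_1)=1+O(1/\ell)$. Now (2) and (B3) give
$$B=U\Gamma*B+O(\Delta_0/\ell),\qquad\tau\phi=-U\Gamma*(\tau\phi)+O(\Delta_0/\ell). \tag{B4}$$

Let $E$ be the difference between $B$ and its translate by $j(1,\pm1)$, with $|j|\lesssim R$. Split $\Gamma=\Gamma^\pm+(\Gamma-\Gamma^\pm)$, and let the translation act on the kernel in the first part. Lemma 2 gives
$$\|E\|_\infty\le\Big(1+\frac C\ell-\frac{c\Lambda^2}{\ell^2}\Big)\|E\|_\infty+\frac{C\Delta_0}\ell .$$
So $\|E\|_\infty\lesssim\ell^{-3/5}\Delta_0$, and the same holds for $\tau\phi$. This controls the variation on each sublattice.

By Lemma 2, $U\Gamma$ has mass $\frac12+O(\ell^{-2/5})$ on each sublattice within distance $R$. For neighbors $i,i'$, (B4) therefore gives $B_i=\frac12(B_i+B_{i'})$ and $(\tau\phi)_i=-\frac12[(\tau\phi)_i+(\tau\phi)_{i'}]$, up to $O(\ell^{-2/5}\Delta_0)$. These relations imply (B1). ∎

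**Lemma 4.** *Let $T\asymp\Delta_0$, $|\mu|\lesssim\Delta_0$, and let $V$ be any field satisfying (B1). The magnetization of $f_T(K-\mu+V)$ obeys*
$$-\tfrac12\tau_im_i=(\Gamma_T*B)_i+NJ(|B_i|^2/T^2,-\mu/T)\,B_i+O(\ell^{9/10}\Delta_0).$$

*Proof.* In (B2), the term $G^0VG^0$ gives $\Gamma_T*B$. We compare the remainder with that for the homogeneous field $V'=\tau B_i\cdot\sigma$. With $E=V-V'$, the difference is
$$(GEG-G^0EG^0)+GEG_VVG+GV'G_VEG_{V'}.$$
Let $\psi$ be a unit vector at site $i$. By (B1) and (A2), $\|EG\psi\|^2\lesssim\Delta_0^2\Lambda/\omega$. The same holds for $G^0$, $G_{V'}$ and their adjoints. So the $ii$ block of the difference is
$$\lesssim\Delta_0\sqrt{\Lambda/\omega}\,\big(\|G-G^0\|_2+\Delta_0\|G\|_2/\omega\big).$$
Its Matsubara sum is $\lesssim\sqrt{\Lambda\ell}\,\Delta_0$.

For $V'$, the magnetization comes from $G_{V'}-G=GV'G_{V'}$. By (A4), we may set $t'=0$ with error $O(\ell^{0.55}\Delta_0)$. The left side then equals
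$$B_i\,T\sum_\omega\int_k\frac1{(\omega-i\mu)^2+\xi^2+|B_i|^2}=B_i\,[\chi_0(T)+NJ+O(1)].\qquad∎$$

*Appendix C: Stiffness.*— In Appendices C and D, we assume $T\asymp\Delta_0$, $-\mu\asymp T$ and $t'\asymp\ell T$. For $\|V\|<\pi T$,
$$p(V)=p(0)-\rho_0\langle\phi\rangle+\sum_{n\ge2}p_n(V),\qquad p_n(V)=-\frac Tn\sum_\omega\operatorname{tr}(GV)^n .$$
Since $K$ has period two, momentum is conserved modulo $Q=(\pi,\pi)$. Put $q_0=\sqrt{Tt'}$ and
$$D(\psi)=\sum_q\ln(1+|q|^2/q_0^2)\,|\hat\psi(q)|^2,$$
where $q\in[-\pi,\pi]^2$ and $\sum_q|\hat\psi|^2=\langle|\psi|^2\rangle$. Let $V^{(i)}$ be the homogeneous field with the values $\phi_i,B_i$, and let $\bar p_n(V)=\langle p_n(V^{(i)})\rangle$.

**Lemma 5.** $\ p_2(V)-\bar p_2(V)\le-cD(B)+C\ell^2D(\phi)$.

*Proof.* The spin trace decouples $\phi$ from $B$. The $B$ part has the diagonal symbol
$$\chi(q)=-\frac T2\sum_\omega\int_k\operatorname{Tr}[\tau^zG(k)\tau^zG(k+q)],$$
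and a symbol $\chi^\times(q)$ coupling $q$ to $q+Q$. The latter is the same expression with one $\tau^z$ removed. All these symbols, and those of the $\phi$ part, are even in $q$. By (A1), they are $O(\ell^2)$ and their second derivatives are $O(T^{-2})$.

The symmetry $X\leftrightarrow Y$, $\tau^z\to-\tau^z$ shows that the off-diagonal symbols vanish at $q=0$. They also vanish for $t'=0$, so by (A4)
$$|\chi^\times(q)|\lesssim\min(q^2/T^2,\ell^{0.55}). \tag{C1}$$
These bounds give the claim for $\phi$. For $B$, we show that
$$\chi(0)-\chi(q)\gtrsim\Lambda^2\quad(|q|\ge1/R),\qquad\chi(0)-\chi(q)\gtrsim\ln(1+q^2/q_0^2)\quad(|q|\le1/R). \tag{C2}$$
This suffices. Indeed, (C1) gives $|\chi^\times(q)|^2\lesssim\ell^{1.55}\min(1,q^2/q_0^2)$, while $\Lambda^2=\ell^{1.6}$. So the off-diagonal terms are negligible.

**Large $q$.** By (A4), $\chi(q)=\hat\Gamma_T(q)+O(\ell)$. If $q$ is at distance at least $1/R$ from $0$ and $Q$, there are a sign and a $j\lesssim R$ with $|e^{ij(q_1\pm q_2)}-1|\ge1$. Lemma 2 then gives $|\hat\Gamma^\pm(q)|\lesssim\ell^2e^{-\Lambda}$, so $\hat\Gamma(q)\le\chi_0-c\Lambda^2$. If $|q-Q|<1/R$, the last two bounds of Lemma 2 give $|\hat\Gamma(q)|\lesssim\Lambda^2\ll\chi_0$.

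**Small $q$: reduction to one dimension.** We have
$$\chi(0)-\chi(q)=-\frac T4\sum_\omega\int_k\operatorname{Tr}\big[\tau^z(G(k+q)-G(k))\big]^2.$$
Write the difference of propagators as an integral of $q\cdot\nabla G$. By Lemma 1, the region $r\le T^{1/8}$ contributes $O(q^2T^{-7/4})$. So does the part of its complement where $|X|,|Y|>T^{1/4}$, since there $|\xi|\ge T^{3/8}$.

What remains are the strips $|X|\le T^{1/4}$, $|Y|>T^{1/8}$ and their mirror images. In such a strip, the $v$-derivative of $K$ is $O(T^{1/4})$. Hence we may drop the shift in $v$, replace $G$ by $\tilde G$, and linearize $\xi$ in $u$. Each step has relative error $T^{1/4-o(1)}$. Extending the integrals to all $\xi$ and $Y$ again costs $O(q^2T^{-7/4})$.

Put $\alpha=(q_1+q_2)/2$, $\eta=2|Y\alpha|$ and $\kappa=-i\zeta$. With $\xi_\pm=\xi\pm\eta$,
$$-\frac12\int d\xi\operatorname{Tr}[\tau^z\tilde G(\xi_+)\tau^z\tilde G(\xi_-)]=\int\frac{(\kappa^2+\xi^2-\eta^2-2e^2)\,d\xi}{(\kappa^2+\xi_+^2)(\kappa^2+\xi_-^2)}=\frac{-\pi z^2}{\kappa(\kappa^2+\eta^2)} .$$
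Consequently,
$$\chi(0)-\chi(q)=\Pi\Big(\frac{q_1+q_2}2\Big)+\Pi\Big(\frac{q_1-q_2}2\Big)+O(q^2T^{-9/5}),$$
$$\Pi(\alpha)=\frac1\pi\int_0^1\frac{\Phi(Y)\,dY}{Y\sqrt{1-Y^2}},\qquad\Phi=T\sum_{\omega>0}\operatorname{Re}I,\qquad I=\frac{-z^2\eta^2}{\kappa^3(\kappa^2+\eta^2)} .$$
The error is $o(1)\min(1,q^2/q_0^2)$. It remains to show that $\Pi(\alpha)\gtrsim\ln(1+\alpha^2/q_0^2)$ for $\alpha\ge0$.

**Bounds on $\Phi$.** Let $E=T+t'Y^2$. We have $|\kappa|\asymp|z|\asymp\omega+E$ and $|\kappa^2+\eta^2|\ge\omega|\kappa|$. For $\omega\ge ME$ with $M$ large, $\operatorname{Re}I\asymp\eta^2/[\omega(\omega^2+\eta^2)]$. Summing separately over $\omega<ME$ and $\omega\ge ME$ gives:

- $|\Phi|\lesssim\eta^2/E^2$ if $\eta\le cE$;
- $|\Phi|\lesssim\ln\ell$ if $cE\le\eta\le CE$ and $Y\le1$;
- $c\ln(\eta/E)-C\le\Phi\lesssim\ln(\eta/E)$ if $\eta\ge CE$.

The ratio $\eta/E$ has its maximum $\alpha/q_0$ at $Y=\sqrt{T/t'}$, and it falls off like $Y$ and $1/Y$ on the two sides. For $\alpha\ge\ell^{1/4}q_0$, the middle range therefore has bounded measure $dY/Y$. So
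$$\Pi\ge c\ln^2(\alpha/q_0)-C\ln(\alpha/q_0)-C\ln\ell,$$
which is more than we need.

**The range $\alpha\le\ell^{1/4}q_0$.** The same bounds allow us to replace the measure by $dY/Y$ on $(0,\infty)$. The error is $O(\alpha^2t'^{-2}\ln\ell)=o(1)\min(1,\alpha^2/q_0^2)$.

Put $s=4t'Y^2$, $z_0=\mu+i\omega$ and $\epsilon=\alpha^2/t'$. Then $\eta^2=\epsilon s$ and
$$\zeta^2=(z_0+(1-\delta)s)(z_0+(1+\delta)s).$$
For $0\le\arg s\le\arg z_0$, both factors have positive argument between $\arg s$ and $\arg z_0<\pi$. Hence $\zeta^2\ne\epsilon s$, and we can rotate the contour to $s=z_0y$ with $y>0$. With $S^2=(1+y)^2-\delta^2y^2$, this gives
$$\operatorname{Re}\int_0^\infty I\,\frac{dY}Y=\frac\epsilon2\int_0^\infty\frac{(1+y)^2}{S^3}\,\frac{\omega(\epsilon y-2\mu S^2)}{|z_0\epsilon y-z_0^2S^2|^2}\,dy .$$
The integrand is positive because $\mu<0$. Keeping only $\omega=\pi T$ and $y\le1$, we get $\Pi\gtrsim\ln(1+\epsilon/T)=\ln(1+\alpha^2/q_0^2)$. ∎

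*Appendix D: Higher orders.*— The next lemma bounds the nonlinear terms by the same form $D$.

**Lemma 6.** *For $n\ge3$, $\ |p_n(V)-\bar p_n(V)|\le C^n(\|V\|/T)^{n-2}[D(B)+D(\phi)]$.*

*Proof.* Expand $V$ in its four components and take the spin trace. Time reversal makes $p_n$ even in $B$. We may therefore consider
$$M(\psi_1,\dots,\psi_n)=\omega^{n-1}\operatorname{tr}(Ga_1\psi_1\cdots Ga_n\psi_n),$$
with scalar $\psi_j$, vertices $a_j\in\{1,\tau\}$, and an even number of $\tau$'s. Let $\mathsf m(q_1,\dots,q_n)$ be its symbol on $\sum q_j=0$. It suffices to show that
$$|M-\mathsf m(0)\langle\psi_1\cdots\psi_n\rangle|\le C^n\|V\|^{n-2}\max_jD(\psi_j). \tag{D1}$$

Say that a form has *size* $A$ if it is bounded by $C^nA$ times the $L^2$ norms of any two arguments and the sup norms of the others. The Hilbert–Schmidt norm per site of $G\psi$ is $\lesssim\|G\|_2\|\psi\|_2$. So $M$ has size $\ell$, by Hölder's inequality.

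**Filtering.** Let $S_{q_*}$ be a smooth Fourier multiplier equal to $1$ for $|q|\le q_*/2$ and $0$ for $|q|\ge q_*$. It is uniformly bounded on $\ell^\infty$. Put $D_{q_*}(\psi)=\sum_q\min(1,q^2/q_*^2)|\hat\psi|^2$.

In a form of size $A$, replace the $\psi_j$ by $S_{q_*/n}\psi_j$ one at a time. Each error term contains a high-pass factor. In it, replace the other arguments one at a time by their images under $S_{q_*/4n^2}$. The new error terms contain two high-pass factors, so they are bounded by
$$C^nA\|V\|^{n-2}\max_jD_{q_*}(\psi_j). \tag{D2}$$
The leftover terms contain exactly one high-pass factor. They vanish if momentum is conserved.

Apply this to both terms in (D1), with $q_*=T^{3/4}$ and $A=\ell$. For this $q_*$ we have $\ell D_{q_*}\lesssim D$. The leftover terms of $M$ survive only through momentum transfer $Q$. In them, the high-pass factor can be replaced by $\tau\tilde\psi$, where $\tilde\psi=S_{q_*/n}(\tau\psi_j)$ and
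$$D(\tilde\psi)\lesssim\ell\|\tilde\psi\|_2^2\lesssim D(\psi_j).$$
This produces a form with an odd number of $\tau$'s, for which $\mathsf m(0)=0$ by the symmetry $X\leftrightarrow Y$. It thus suffices to prove (D1) for arbitrary vertices and for arguments with frequencies at most $T^{3/4}/n$.

**Analyticity.** Split the loop momentum into the core $r<T^{1/4}$ and dyadic shells $y\ge T^{1/4}$. The momentum transfers are much smaller than $T^{1/4}$, so all propagators stay in a slightly enlarged piece. By Lemma 1, the core has size $A=\ell$ and each shell has size $A=1$.

We claim that the symbol of each piece is analytic and bounded by $C^nA$ for $|q_j|\le cq_*/n$. Here $q_*=T^{3/4}$ for the core, and $q_*=q_y:=T/y+t'y$ for a shell. In the core, a complex shift of size $cq_*$ changes $K$ by $O(cT)$, and the claim follows.

In a shell, such a shift changes $K$ by $O(c(T+t'y^2))$. Consider $|X|\le|Y|$ and fix $Y$. Since $|\mu|\lesssim\omega$, there is a fixed $\vartheta>0$ with $0<\arg\zeta\le\pi-2\vartheta$. For very small $q_j$, deform the $X$ contour to $Xe^{-i\vartheta}$ on $|X|\le\sqrt{t'}/2$, returning to the real axis at $|X|=\sqrt{t'}$. In the region swept out, $|\xi\mp\zeta|\gtrsim\omega$, so no pole is crossed.

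On the rotated part, $\xi$ is separated from $\pm\zeta$ by the angle $\vartheta$. On the rest of the contour, $|\xi|\gg T+t'y^2$. Hence (A3) gives
$$\|G\|\lesssim(\omega+t'y^2+|\xi|)^{-1}$$
on the whole contour. This bound is stable under the shifts above, so the deformed integral provides the claimed continuation and bound.

**Taylor expansion.** Filter each piece at a small multiple $c'q_*$ of its radius, with error (D2). Then expand its symbol in a Taylor series. The constant term is the local one, and the linear terms vanish because the symbol is even.

In every other term, put one derivative on each of two arguments and estimate these in $L^2$. If all derivatives act on one argument, first move one of them using $\sum q_j=0$. Each further derivative costs $Cc'q_*/n$, by Bernstein's inequality. For small $c'$ the series converges and is again bounded by (D2).

Finally, $q_y=q_0(y/y_0+y_0/y)$ with $y_0=\sqrt{T/t'}$. Therefore
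$$\sum_y\min(1,q^2/q_y^2)\lesssim\ln(1+q^2/q_0^2).$$
Summing over the pieces, with the maximum over $j$ bounded by the sum, proves (D1). ∎

*Appendix E: Proof of Theorem 1.*— We proceed in four steps.

**1. The function $J$.** Write $\nu=\pi\tan\alpha$ with $\pi/6\le\alpha\le\pi/5$, and $a_\omega=(\omega+i\nu)^2+s$. Then
$$\partial_sJ=-\pi\sum_\omega\operatorname{Re}a_\omega^{-3/2},\qquad\partial_s^2J=\tfrac{3\pi}2\sum_\omega\operatorname{Re}a_\omega^{-5/2}.$$
For $\omega\ge3\pi$, we have $\arg a_\omega<\pi/3$ and $|a_\omega|\ge\omega^2$.

At $s=0$, the sum $\pi^3\sum\operatorname{Re}a_\omega^{-3/2}$ decreases strictly in $\nu$. It is positive at $\alpha=\pi/6$. At $\alpha=\pi/5$, its first term is below $-0.16$ and the others add up to less than $0.06$. This defines $\nu_*$ and shows that $\partial_sJ(0,\nu)>0$ for $\nu$ slightly above $\nu_*$.

Let $\nu=\nu_*$. As long as $\arg a_\pi\ge\pi/3$, we have $|a_\pi|\le1.7\pi^2$ and hence $\pi^5\operatorname{Re}a_\pi^{-5/2}<-0.2$. The other terms add up to less than $0.005$, so $\partial_s^2J<0$ there. For larger $s$, every term of $\partial_sJ$ is negative. Thus, on bounded intervals,
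$$J(0,\nu_*)-J(s,\nu_*)\gtrsim s^2. \tag{E1}$$
Direct differentiation also gives $\partial_\nu J(0,\nu)<0$.

It follows that, for small $s$ and $\nu$ near $\nu_*$, $w(s,\nu)/s$ is strictly convex in $s$ and strictly increasing in $\nu$. Its minimum over $s$ equals $\ln\theta<0$ at $\nu=\nu_*$. So this minimum vanishes at a unique $\nu_c>\nu_*$. There it is attained at some $s_*>0$. Both $\nu_c-\nu_*$ and $s_*$ are $O(1-\theta)$.

**2. Homogeneous states.** Let $\rho_{\rm N}=\rho_0(\mu)$, $\mu_c=\mu+U\rho_{\rm N}/2$ and $\Omega=-p(0)-U\rho_{\rm N}^2/4$. For $\Delta\le b_0T$, with $b_0$ a small constant, define
$$W(\Delta)=\max_\phi\Big[\frac{\Delta^2-\phi^2}U-p(\phi+\tau\Delta\sigma^z)+p(0)-\rho_{\rm N}\phi\Big].$$
The homogeneous $p_n$ with $n\ge3$ have coefficients bounded by $C^n\ell T^{2-n}$. So the maximizer $\varphi(\Delta^2)$ is analytic, with $\varphi(0)=0$ and $|\varphi'|\lesssim1/(\ell T)$. It contributes only $O(T^2)$ to $W$.

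By (A4) and (A6), $W(T\sqrt s)/(NT^2)\to w(s,-\mu/T)$ as $U\to0$. The convergence holds for complex $s$ near $0$ and $\mu/T$ near $-\nu_*$, so derivatives converge too. By Step 1, we can choose $\mu=-(\nu_c+o(1))T$ so that $W/\Delta^2$ has minimum zero. It is attained at $\Delta_*^2=(s_*+o(1))T^2$, and strict convexity gives
$$W(\Delta)\ge c_U\Delta^2(\Delta^2-\Delta_*^2)^2\qquad(\Delta\le b_0T), \tag{E2}$$
with $c_U>0$.

The stationary point $\Delta_*$ is an AM solution with grand potential $\Omega$. Its density is $\rho_{\rm A}=\rho_{\rm N}+2\varphi(\Delta_*^2)/U$. By (A5) and $\rho_{\rm A}-\rho_{\rm N}=-\partial_\mu W+o(\ell T)$,
$$\rho_{\rm N}-1=\sqrt2N\Delta_0(\lambda-\lambda_++o(1))<0,\qquad\rho_{\rm A}-1=\sqrt2N\Delta_0(\lambda-\lambda_-+o(1))>0.$$

**3. Small fields.** Let $\gamma$ be any state with $\|B\|_\infty\le b_0T$. Use (3) with $\bar\rho=\rho_{\rm N}$ and $\phi_i=\varphi(|B_i|^2)$.

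The form $D(\psi)$ is comparable to the sum, over dyadic radii $1\le R'\le1/q_0$, of the average of $\langle|\psi_{i+x}-\psi_i|^2\rangle$ over $|x|\le R'$. The map $B_i\mapsto\phi_i$ has Lipschitz constant $O(b_0/\ell)$. Hence $D(\phi)\lesssim b_0^2\ell^{-2}D(B)$. Lemmas 5 and 6 now give
$$F(\gamma)-\mu_c\langle n\rangle-\Omega\ge\langle W(|B|)\rangle+(c-Cb_0)D(B)+\tfrac U4\langle(n-\rho_{\rm N}-2\phi/U)^2\rangle .$$
Fix $b_0$, independently of $\theta$ and $U$, so that $c-Cb_0>0$. By (E2), the right side is at least $c'_U\langle g\rangle$, with $c'_U>0$ independent of $L$.

**4. All states.** Fix $L$, and let $\gamma$ minimize $F-\mu_c\langle n\rangle-c\langle g\rangle$. Choose $c\le c'_U$ so small that the last term adds a field of size at most $\Delta_0^2$ to (2). The chemical potential in (2) is then $\mu+O(T/\ell)$, so Lemma 3 applies.

Let $bT=\|B\|_\infty$, so that $b\lesssim1$. Apply Lemma 4 at a site where $|B_i|$ is maximal. Since $\Gamma_T\ge0$, (A6) gives
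$$b\,[\ln(T/T_0)-J(b^2,\nu_c)]\le o(1).$$
By (E1), the bracket is at least $c_1b^4-C(1-\theta)$ with $c_1>0$. Hence $b<b_0$ if $\theta_0$ is close enough to $1$ and $U$ is small. Step 3 then shows that the minimum is at least $\Omega$. This proves (4) for every state of period $L$, and $L$ was arbitrary. ∎

*Appendix F: Proof of Theorem 2.*— Lemma 3 gives the bound on $|B_i-B_j|$ and shows that $\beta_i=|B_i|/\Delta_0$ is bounded. Let $\mathsf P$ be any limit of the distribution of $\beta_i$. Put $\mu=-h\Delta_0$, with $h>0$ arbitrary, and
$$w_0(\beta,h)=-h^2+\int_0^{\beta^2}\ln\big|h+\sqrt{h^2-s}\big|\,ds .$$
Elementary integration gives
$$w_0(0,h)=-h^2,\qquad w_0(1,h)=-\tfrac12\ \ (h\le1),\qquad\partial_hw_0=-2\sqrt{(h^2-\beta^2)_+}.$$
At the Clogston–Chandrasekhar value $h_c=2^{-1/2}$ [13], the minimizers of $w_0$ are exactly $\beta=0$ and $\beta=1$. For $h>h_c$, the only minimizer is $\beta=0$.

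**Lower bound.** Use (3) with $\bar\rho=1$ and $\phi=0$. Since $p$ increases with temperature, we may replace it by its value at an auxiliary temperature $T=\epsilon\Delta_0$. Integrate Lemma 4 along $sB$ for $0\le s\le1$, and use $\langle B\cdot\Gamma_T*B\rangle\le\chi_0\langle|B|^2\rangle$. This gives
$$\langle|B|^2\rangle/U-p(\tau B\cdot\sigma)\ge-p(0)+NT^2\langle w(|B|^2/T^2,-\mu/T)\rangle-o(\ell\Delta_0^2). \tag{F1}$$
For homogeneous fields, (F1) is an equality up to the error term.

For such fields, raising the temperature from $0$ to $T$ changes $p$ by $\lesssim T^3\|G_V\|_2^2$, evaluated at $\omega=T$. By (A1) and the $t'=0$ density of states, this is at most $(C\epsilon^{3/2}+o(1))\ell\Delta_0^2$, with $C$ independent of $\epsilon$.

Let $U\to0$ and then $\epsilon\to0$. The Matsubara sum in $w$ becomes an integral, and $\epsilon^2w\to w_0+h^2$. The $\mu$-dependence of $p(0)$ follows from (A5). With $E_0=U/4-p(0)|_{\mu=T=0}$, we obtain for every $h>0$
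$$\liminf\frac{F(\gamma)-E_0}{N\Delta_0^2}\ge\sqrt2\lambda h+\int w_0(\beta,h)\,d\mathsf P(\beta). \tag{F2}$$

**Upper bound.** Take the Fermi seas of $K-\mu+\tau\beta\Delta_0\sigma^z$ with $\beta=0,1$. The pressure is convex in $\mu$, so its asymptotics can be differentiated. The densities are therefore
$$1+N\Delta_0\big(\sqrt2\lambda+\partial_hw_0+o(1)\big).$$
The Hartree term $U(\rho-1)^2/4=O(\Delta_0^2)$ is negligible. Thus, up to $o(\ell\Delta_0^2)$, these states satisfy
$$F-(\mu+U/2)(\rho-1)\le E_0+N\Delta_0^2\big(\sqrt2\lambda h+w_0(\beta,h)\big).$$
For $\lambda<1$ and $h=h_c$, the two densities lie on opposite sides of $1$. Mixing the two states bounds the left side of (F2) by $\lambda-\frac12$. For $\lambda\ge1$, the half-filled NM state has $h\to\lambda/\sqrt2$ and gives the bound $\lambda^2/2$.

**Conclusion.** If $\lambda>1$, (F2) at $h=\lambda/\sqrt2$ forces $\mathsf P$ to be concentrated at $0$. If $\lambda\le1$, (F2) at $h=h_c$ forces $\mathsf P$ to be concentrated on $\{0,1\}$. Let $\mathsf p$ be its mass at $0$. Then, for $h$ near $h_c$,
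$$\sqrt2\lambda h-\mathsf p\,h^2-\tfrac12(1-\mathsf p)\le\lambda-\tfrac12,$$
with equality at $h_c$. The derivative of the left side must vanish there, which gives $\mathsf p=\lambda$. ∎

---

[1] P. Das, V. Leeb, J. Knolle, and M. Knap, Phys. Rev. Lett. **132**, 263402 (2024).

[2] E. Langmann and J. Lenells, *Mixed phases in a Fermi–Hubbard model describing altermagnetism*, arXiv:2506.16503.

[3] E. Langmann and J. Lenells, *Update of Hartree–Fock theory for Hubbard-like models*, arXiv:2506.16525.

[4] A. L. Rakhmanov, A. V. Rozhkov, A. O. Sboychakov, and F. Nori, *Phase separation of antiferromagnetic ground states in systems with imperfect nesting*, arXiv:1211.6850.

[5] P. A. Igoshev et al., *Incommensurate magnetic order and phase separation in the two-dimensional Hubbard model with nearest and next-nearest neighbor hopping*, arXiv:0912.0992.

[6] R. Scholle, P. M. Bonetti, D. Vilardi, and W. Metzner, *Comprehensive mean-field analysis of magnetic and charge orders in the two-dimensional Hubbard model*, arXiv:2303.15358.

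[7] M. Eckstein, M. Kollar, M. Potthoff, and D. Vollhardt, *Phase separation in the particle-hole asymmetric Hubbard model*, arXiv:cond-mat/0610803.

[8] P. A. Igoshev and V. Yu. Irkhin, *Metal-insulator transition and antiferromagnetism in the generalized Hubbard model: Treatment of correlation effects*, arXiv:2104.09291.

[9] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[10] C. Charlier, E. Langmann, and J. Lenells, *On the Hartree–Fock phase diagram for the two-dimensional Hubbard model*, arXiv:2512.20441.

[11] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963); K. Maki and T. Tsuneto, Prog. Theor. Phys. **31**, 945 (1964).

[12] R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).

[13] A. M. Clogston, Phys. Rev. Lett. **9**, 266 (1962); B. S. Chandrasekhar, Appl. Phys. Lett. **1**, 7 (1962).
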